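# A short proof that Pythagorean modules form a tensor category

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brothier and Wijesena defined a product $\boxtimes$ of Pythagorean modules, which gives a tensor product for certain representations of the Cuntz algebra and of the Thompson groups. We give a short, self-contained proof of their main theorem. The substitution $(A,B)\mapsto(A|B|^{-1},B|B|^{-1})$ turns $\boxtimes$ into the ordinary tensor product and leaves the morphisms unchanged. The whole categorical structure is then inherited from Hilbert spaces. The proof uses only finite-dimensional linear algebra.

## 1. The theorem

All Hilbert spaces are complex and finite-dimensional, and $|T|=(T^*T)^{1/2}$. A linear map $\theta$ *intertwines* $T$ with $T'$ if $\theta T=T'\theta$. We use the definitions of [1].

A *P-module* is a triple $m=(A,B,H)$, where $A,B$ are operators on a Hilbert space $H$ with
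$$A^*A+B^*B=1.$$
A *morphism* $m\to m'$ is a linear map intertwining $A$ with $A'$ and $B$ with $B'$. It is not required to intertwine the adjoints.

A *submodule* is a subspace invariant under $A$ and $B$. It is *complete* if its orthogonal complement contains no nonzero submodule. The module is *full* if $H$ is its only complete submodule. The *P-dimension* $\dim_P m$ is the dimension of the smallest complete submodule, so it equals $\dim H$ when $m$ is full.

The product of two P-modules is
$$m\boxtimes m'=\big((A\otimes A')K^{-1},\ (B\otimes B')K^{-1},\ H\otimes H'\big),$$
where
$$K=\big(|A|^2\otimes|A'|^2+|B|^2\otimes|B'|^2\big)^{1/2}.$$
It is defined when $K$ is invertible, that is, when $\ker(A\otimes A')\cap\ker(B\otimes B')=0$. It is then a P-module, since $K^{-1}K^2K^{-1}=1$. On morphisms one sets $\theta\boxtimes\theta'=\theta\otimes\theta'$.

Let $\mathscr M$ be the category of P-modules with $A$ normal and $B$ invertible. Let $\mathscr N$ be the full subcategory in which $A$ is also invertible.

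**Theorem 1** (Brothier–Wijesena [1], main theorem).

1. *$\mathscr M$ and $\mathscr N$ are closed under $\boxtimes$, and their objects are full.*
2. *$(\mathscr M,\boxtimes)$ is a $\mathbb C$-linear symmetric monoidal category.*
3. *$\dim_P(m\boxtimes m')=\dim_P m\cdot\dim_P m'$ for all $m,m'\in\mathscr M$.*
4. *$(\mathscr N,\boxtimes)$ is a pivotal unitary tensor category.*
5. *The quantum dimension of $(\mathscr N,\boxtimes)$ equals the P-dimension.*

*The unit is $\mathbf 1=(1/\sqrt2,1/\sqrt2,\mathbb C)$, and the associativity, unit and symmetry constraints are those of Hilbert spaces.*

As in [1], a *tensor category* is a $\mathbb C$-linear rigid symmetric monoidal category with $\operatorname{End}(\mathbf 1)=\mathbb C$. It is *unitary* if it has a dagger structure making the endomorphism spaces $C^*$-algebras. It is *pivotal* if there is a monoidal natural isomorphism from the identity functor to the double dual. The *quantum dimension* is the scalar $\mathrm{ev}\circ\mathrm{flip}\circ\mathrm{coev}$. We also check that $\mathscr N$ is abelian and semisimple, so it is a tensor category in the sense of [4] too.

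### Previous work and what is new

The only earlier proof I know is the original one [1, §§2.1–2.2]. It has three main ingredients.

* **Associativity** is obtained by introducing a nonlinear operation $\star$ on positive contractions, computing its triple products, and expressing $\boxtimes$ through $\star$.
* **Functoriality** is deduced from the classification theorem [2, Theorem 4.13], by which the functor from full P-modules to representations of the Cuntz algebra is fully faithful. That classification has since been extended to higher-rank graphs [3].
* **Rigidity** is obtained by proposing a dual built from two polar decompositions and checking it by an eigenbasis computation with $\star$.

The new ingredient here is Proposition 3, a single change of variables that replaces all three. The operation $\star$ and the classification theorem are no longer needed, and the dual is the ordinary contragredient. No result of [1, 2, 3] is used. As by-products, we identify $\mathscr N$ with the representation category of an explicit group and determine which objects of $\mathscr M$ have duals.

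The change of variables has precedents. The map $X\mapsto X(1+X^*X)^{-1/2}$ is the classical bounded transform, which is known to preserve normality (see Kaufman [5]). Brothier and Wijesena observed that unitary polar parts multiply under $\boxtimes$, and they used an equivalent parametrisation in dimension one [1, Propositions 2.8 and 3.1]. They also stated, without proof, that the modules of $\mathscr N$ with $B$ normal correspond to representations of $\mathbb F_2\times\mathbb R$ [1, Remark 2.15]. The short fullness argument below is essentially theirs.

## 2. The change of variables

We need one standard fact, which includes the matrix case of the Fuglede–Putnam theorem.

**Lemma 2.** *Let $N,N'$ be normal operators and $f$ a complex function defined on their spectra. A map intertwining $N$ with $N'$ also intertwines $f(N)$ with $f(N')$. A subspace invariant under $N$ is also invariant under $f(N)$. In particular, this applies to $f(N)=N^*$.*

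*Proof.* Choose a polynomial $p$ agreeing with $f$ on the two finite spectra. By the spectral theorem, $f(N)=p(N)$ and $f(N')=p(N')$. Both claims are clear for polynomials. ∎

Let $\mathscr C$ be the category of triples $(X,U,H)$, where $X$ is a normal operator and $U$ a unitary operator on $H$. Its morphisms are the linear maps intertwining both operators. It is closed under the ordinary tensor product
$$(X,U,H)\otimes(X',U',H')=(X\otimes X',\ U\otimes U',\ H\otimes H').$$
Let $\mathscr C^\times$ be the full subcategory in which $X$ is invertible. It is also closed under $\otimes$.

**Proposition 3.** *The assignment*
$$\Psi(A,B,H)=(A|B|^{-1},\ B|B|^{-1},\ H),\qquad \Psi(\theta)=\theta,$$
*is an isomorphism of categories $\mathscr M\to\mathscr C$ carrying $\mathscr N$ onto $\mathscr C^\times$. The triples $m$ and $\Psi(m)$ have the same invariant subspaces. For $m,m'\in\mathscr M$, the product $m\boxtimes m'$ is defined, lies in $\mathscr M$, and satisfies*
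$$\Psi(m\boxtimes m')=\Psi(m)\otimes\Psi(m').$$

*Proof.* **Objects.** Let $(A,B,H)$ be any P-module with $B$ invertible, and put $X=A|B|^{-1}$ and $U=B|B|^{-1}$. Thus
$$X=A(1-A^*A)^{-1/2},\qquad U=B(1-A^*A)^{-1/2}.\tag{2.1}$$
The operator $U$ is unitary. Multiplying $A^*A+B^*B=1$ by $|B|^{-1}$ on the left and right gives $X^*X+1=|B|^{-2}$. Hence
$$A=X(1+X^*X)^{-1/2},\qquad B=U(1+X^*X)^{-1/2}.\tag{2.2}$$
Conversely, for any operator $X$ and unitary $U$, formula (2.2) defines a P-module with $|B|=(1+X^*X)^{-1/2}$. So (2.1) and (2.2) are mutually inverse.

If $A$ is normal, then $X$ is a function of $A$ by (2.1), so it is normal. The converse follows from (2.2). Also, $A$ is invertible exactly when $X$ is.

**Morphisms and subspaces.** For $m\in\mathscr M$, formula (2.1) multiplies $A$ and $B$ by the function $(1-|z|^2)^{-1/2}$ of the normal operator $A$. By Lemma 2, a map intertwining $A,B$ with $A',B'$ therefore intertwines $X,U$ with $X',U'$. Likewise, a subspace invariant under $A,B$ is invariant under $X,U$. The converses follow from (2.2), using the function $(1+|z|^2)^{-1/2}$ of the normal operator $X$.

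**Products.** Put $R=|B|\otimes|B'|$, which is positive and invertible. The operator
$$K^2=(1-|B|^2)\otimes(1-|B'|^2)+R^2$$
satisfies $K^2\ge R^2$ and commutes with $R$. So $K$ is invertible and commutes with $R$.

Thus $m\boxtimes m'=(A'',B'',H\otimes H')$ is defined and $B''$ is invertible. Since $|B''|^2=K^{-1}R^2K^{-1}$, we have $|B''|^{-1}=KR^{-1}$. The factor $K$ now cancels:
$$A''|B''|^{-1}=(A\otimes A')R^{-1}=X\otimes X',$$
$$B''|B''|^{-1}=(B\otimes B')R^{-1}=U\otimes U'.$$
Finally, $X\otimes X'$ is normal, so $A''$ is normal by the first step. ∎

## 3. Proof of Theorem 1

The isomorphism $\Psi$ changes neither Hilbert spaces nor linear maps, and $\Psi(\mathbf 1)=(1,1,\mathbb C)$. We may therefore work in $(\mathscr C,\otimes)$ and $(\mathscr C^\times,\otimes)$.

**Parts 1 and 3.** Closure under $\boxtimes$ follows from Proposition 3.

Let $L$ be a submodule. It is invariant under the normal operators $X,U$, hence under $X^*,U^*$ by Lemma 2. So $L^\perp$ is invariant under $X,U$ and is a submodule. If $L$ is complete, this forces $L^\perp=0$. Thus every object of $\mathscr M$ is full, and its P-dimension is $\dim H$. This is multiplicative under tensor products.

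**Part 2.** Morphism spaces in $\mathscr C$ are vector spaces, and a tensor product of intertwiners intertwines the tensor products of the operators. So $\otimes$ is a bilinear bifunctor on $\mathscr C$.

The associators, unit maps and flips of Hilbert spaces are natural with respect to all linear maps, in particular the operators $X$ and $U$. They are therefore isomorphisms in $\mathscr C$. They satisfy the coherence axioms because they do so as linear maps.

**Part 4.** The full subcategory $\mathscr C^\times$ contains the unit and is closed under $\otimes$, so it is symmetric monoidal. Clearly $\operatorname{End}(\mathbf 1)=\mathbb C$.

*Semisimplicity.* The category is closed under direct sums. By the proof of Part 1, every invariant subspace is an orthogonal direct summand, and so is itself an object of $\mathscr C^\times$. This applies to kernels and images of morphisms. Hence $\mathscr C^\times$ is abelian and semisimple.

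*Unitarity.* By Lemma 2, a morphism $\theta$ intertwines $X^*,U^*$ with $X'^*,U'^*$. Taking adjoints shows that $\theta^*$ is a morphism. So the adjoint is a dagger structure, and the endomorphism spaces are $*$-algebras of matrices, hence $C^*$-algebras. The adjoint is compatible with $\otimes$, and the constraints of Part 2 are unitary.

*Rigidity.* Let $H^\vee$ be the dual Hilbert space. Let $(e_i)$ be an orthonormal basis of $H$, with dual orthonormal basis $(e^i)$. For an invertible operator $T$ on $H$, define its contragredient on $H^\vee$ by $\check T\varphi=\varphi\circ T^{-1}$. Its matrix is the inverse transpose of the matrix of $T$, so it is normal or unitary whenever $T$ is. Thus $(\check X,\check U,H^\vee)$ lies in $\mathscr C^\times$ whenever $(X,U,H)$ does.

Take the usual maps
$$\mathrm{ev}(\varphi\otimes\xi)=\varphi(\xi),\qquad \mathrm{coev}(1)=\sum_i e_i\otimes e^i.$$
For every invertible $T$,
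$$\mathrm{ev}\circ(\check T\otimes T)=\mathrm{ev},\qquad (T\otimes\check T)\circ\mathrm{coev}=\mathrm{coev}.$$
The first identity says $\varphi(T^{-1}T\xi)=\varphi(\xi)$. Under $H\otimes H^\vee\cong\operatorname{End}(H)$, the second says $T\,1\,T^{-1}=1$. Taking $T=X$ and $T=U$ shows that $\mathrm{ev}$ and $\mathrm{coev}$ are morphisms. They satisfy the zigzag identities as linear maps, so $(\check X,\check U,H^\vee)$ is a dual of $(X,U,H)$. Composing with the flip makes it a dual on the other side too.

*Pivotality.* The canonical isomorphism $H\to H^{\vee\vee}$ intertwines every invertible operator with its double contragredient, so it is an isomorphism in $\mathscr C^\times$. It is natural and monoidal because it is so for vector spaces.

**Part 5.** The quantum dimension of $m\in\mathscr N$ is
$$(\mathrm{ev}\circ\mathrm{flip}\circ\mathrm{coev})(1)=\sum_i e^i(e_i)=\dim H=\dim_P m.\qquad∎$$

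## 4. Two further consequences

These statements are not in [1] and are not needed for Theorem 1.

**Corollary 4.** *As a unitary symmetric tensor category, $(\mathscr N,\boxtimes)$ is isomorphic to the category of finite-dimensional unitary representations of the free product $(\mathbb Z\times\mathbb R)*\mathbb Z$ that are continuous on $\mathbb R$.*

*Proof.* The formula $\chi_z(n,t)=(z/|z|)^n|z|^{it}$ identifies $\mathbb C^\times$ with the group of continuous unitary characters of $\mathbb Z\times\mathbb R$. So an invertible normal operator $X$ and a continuous unitary representation of $\mathbb Z\times\mathbb R$ each amount to an orthogonal grading $H=\bigoplus_{z\in\mathbb C^\times}H_z$. On $H_z$, the operator acts by $z$ and the group acts by $\chi_z$.

In both descriptions the intertwiners are the graded maps, and degrees multiply under $\otimes$. The unitary $U$ is an arbitrary unitary representation of the other free factor $\mathbb Z$. Now apply Proposition 3. ∎

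**Corollary 5.** *An object of $\mathscr M$ has a dual in $\mathscr M$ if and only if it lies in $\mathscr N$.*

*Proof.* One direction is Theorem 1. For the other, suppose $(X,U,H)\in\mathscr C$ has a dual $(X',U',H')$, with evaluation $e$ and coevaluation $1\mapsto\sum_i\xi_i\otimes\eta_i$. The zigzag identity and the fact that $e$ is a morphism give, for all $\xi\in H$,
$$\xi=\sum_i e(\eta_i\otimes\xi)\,\xi_i=\sum_i e(X'\eta_i\otimes X\xi)\,\xi_i.$$
Hence $X$ is injective, and so invertible. ∎

**Remark.** In [1, §§2.3–2.4], the structure in Theorem 1 is transported to representations of the Cuntz algebra and of the Thompson groups along the equivalences of categories from [2]. We obtain the same product with the same constraints, so that application carries over unchanged. It is now the only step that needs [2].
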